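\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Willmore two-spheres via column reduction]{Willmore surfaces via column
reduction: a short proof of the coarse classification of Willmore two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

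We give an elementary proof of Peng Wang's normal forms for the normalized
potentials of strongly conformally harmonic maps of finite uniton type, and in
particular of Willmore two-spheres in $S^{n+2}$. Column reduction makes the
potential triangular, and the normal form is then read off from one null vector.
Neither Burstall--Guest theory nor a list of nilpotent Lie algebras is needed.
An example shows that the initial value of the meromorphic frame must be left
free.

\medskip
{\bf Keywords:} Willmore two-spheres; finite uniton type; normalized potential;
Hermite normal form.

MSC(2020): 58E20; 53C43; 53A31.

\section{Introduction}

A surface in $S^{n+2}$ is Willmore, that is, critical for
$\int(H^2-K+1)\,\dd M$, exactly when its conformal Gauss map is harmonic
\cite{Br,Ej}. Willmore two-spheres were classified in $S^3$ by Bryant \cite{Br},
in $S^4$ by Ejiri, Musso and Montiel \cite{Ej,Mu,Mo}, and in $S^5$ by Ma, Wang
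and Wang \cite{MWW}. Recently Ma, Pedit and Wang \cite{MPW} described the
immersed ones in every codimension by twistor curves and adjoint transforms.

Loop groups give a description of another kind, which also covers all strongly
conformally harmonic maps of finite uniton type. Wang \cite[Theorem 3.1]{Wa}
showed that, for $n+4=2m$, such a map has a normalized potential of one of $m-1$
explicit types. His proof, the only one known to us, has two parts. The first is
the theory of Burstall and Guest \cite{BG}, carried over to non-compact targets
by Dorfmeister and Wang \cite{DW3,DW4} through a duality theorem. It places a
potential in the nilpotent Lie algebra of a canonical element. The second part
lists $(m-1)^2$ canonical elements, computes their root spaces, and imposes
strong conformality on the resulting cases.

We replace each part by a short piece of linear algebra. For the first, we put
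the meromorphic frame in Hermite normal form. This form is unique, so it inherits
the orthogonality and the twisting of the frame, and the potential becomes
triangular. For the second, we take the first vector of the triangularizing basis
that lies in $\R^4_1\otimes\C$. The vectors before it give one kind of column in
Wang's normal form, and the vector itself forces all remaining columns to be of
the other kind. The parity of $n$ plays no role.

The existence of triangular potentials is the discovery of Burstall and Guest,
and echelon forms have been used to present their theory in matrices; see
\cite{Gu,FSW}. The Hermite normal form is classical, and the finiteness argument
for two-spheres is Uhlenbeck's \cite{Uh}. Our contribution is the direct
derivation in Section 4.1 and the argument of Section 4.2. Apart from standard
elliptic theory, the proof quotes only the basic facts on conformal Gauss maps
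and the DPW construction recalled in Section 2.

One point of the statement needs care. The theorem says that \emph{there exists}
a normalized potential of a certain form. As in \cite{BG,Gu}, we do not prescribe
the initial value of its frame. The nilpotency theorem quoted in \cite{Wa} from
\cite{DW3} (see also \cite{DW4}) asserts in addition that this value can be the
identity. If this is read as a claim about the based potential of the given map,
then both that theorem and the classification fail, as Example \ref{ex} shows.
Whenever the based potential does lie in one of the nilpotent algebras of
\cite{Wa}, our proof gives the normal form for that same potential
(Remark \ref{rem}).

Section 2 fixes the notation. Section 3 states the theorem and discusses initial
values. The whole proof is in Section 4.

\section{Background on Willmore surfaces and loop groups}

\subsection{Strongly conformally harmonic maps}

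Put $N=n+4$ and give $\C^N$ the bilinear form
$\langle x,y\rangle=x^tI_{1,n+3}\,y$, where $I_{1,n+3}=\diag(-1,1,\dots,1)$.
A subspace is \emph{isotropic} if the form vanishes identically on it. Write
\[
\C^N=V\oplus W,\qquad V=\R^4_1\otimes\C,\quad W=\R^n\otimes\C,\qquad
D=\diag(-I_4,I_n).
\]
Let $G=SO^+(1,n+3)$, $K=SO^+(1,3)\times SO(n)$ and $K^\C=SO(V)\times SO(W)$.
Conjugation by $D$ gives the splitting $\mathfrak g=\mathfrak k\oplus\mathfrak p$.
The elements of $\mathfrak p^\C$ are the skew-adjoint maps
\[
X_B=\begin{pmatrix}0&B\\-B^tI_{1,3}&0\end{pmatrix},\qquad B:W\to V.
\]

Throughout, $M$ is a contractible open subset of $\C$, or $M=S^2$. Let
$\F:M\to G/K$ be harmonic. Write the Maurer--Cartan form of a local frame as
$(A+\beta)\dd z+(\bar A+\bar\beta)\dd\bar z$, with $A\in\mathfrak k^\C$ and
$\beta=X_{B_1}$. The map $\F$ is \emph{strongly conformally harmonic} if
$B_1^tI_{1,3}B_1=0$, that is, if $\beta(W)$ is isotropic.

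The conformal Gauss map of a Willmore immersion is strongly conformally harmonic
\cite{Br,Ej,DW1}. By continuity so is that of a \emph{strong Willmore map}. This
is a smooth map which is a conformal Willmore immersion on an open dense set and
whose conformal Gauss map extends smoothly to $M$.

\subsection{Normalized potentials and finite uniton type}

A loop $g$ in $SO(\C^N)$ is \emph{twisted} if $g(-\lambda)=Dg(\lambda)D$. Let
$\Lambda^+$ be the group of twisted loops that extend holomorphically to
$|\lambda|<1$ with $g(0)\in K^\C$. Let $\Lambda^-_*$ be the group of those that
extend to $|\lambda|>1$ with $g(\infty)=I$.

Fix $z_0\in M$ and move $\F$ by an element of $G$ so that $\F(z_0)=eK$. The
\emph{extended frame} based at $z_0$ is the solution of
\begin{equation}\label{eq-frame}
F^{-1}\dd F=(A+\lambda^{-1}\beta)\,\dd z+(\bar A+\lambda\bar\beta)\,\dd\bar z,
\qquad F(z_0,\lambda)=I.
\end{equation}
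On $S^2$ it consists of local solutions related by $F\mapsto Fk$, where the
$K$-valued functions $k$ do not depend on $\lambda$. The map $\F$ has
\emph{finite uniton type} if $F$ is a Laurent polynomial in $\lambda$.

We use the basic fact of the DPW method \cite{DPW,DW2}. Off a discrete subset of
$M$ there is a Birkhoff decomposition $F=F_-F_+$, with $F_-\in\Lambda^-_*$ and
$F_+\in\Lambda^+$. The factor $F_-$ is meromorphic on $M$, and
$\lambda F_-^{-1}\dd F_-$ does not depend on $\lambda$.

\begin{definition}\label{def}
A \emph{meromorphic frame} of $\F$ is a meromorphic family of loops $\Phi$ such
that $\Phi=FH$ off a discrete set, with $H$ taking values in $\Lambda^+$. If
\[
\eta=\Phi^{-1}\dd\Phi=\lambda^{-1}X_{B(z)}\,\dd z,
\]
then $\eta$ is a \emph{normalized potential} of $\F$. The one given by $\Phi=F_-$
is the \emph{based} potential at $z_0$.
\end{definition}

Comparing coefficients of $\lambda^{-1}$ gives $X_B=H_0^{-1}\beta H_0$, where
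$H_0=H|_{\lambda=0}\in K^\C$. Hence, for any normalized potential,
\begin{equation}\label{eq-iso}
\F\text{ is strongly conformally harmonic}\iff B^tI_{1,3}B=0.
\end{equation}

\section{The coarse classification}

\subsection{The main theorem}

\begin{theorem}[{Wang \cite[Theorem 3.1]{Wa}, for even $n$}]\label{thm}
Let $\F:M\to G/K$ be strongly conformally harmonic and of finite uniton type.
Then $\F$ has a normalized potential $\lambda^{-1}X_B\,\dd z$ with
$B^tI_{1,3}B=0$ such that, after conjugation by a constant matrix in
$O^+(1,3)\times O(n)$,
\begin{equation}\label{eq-form}
B=(\mathrm v_1,\,i\mathrm v_1,\ \dots,\ \mathrm v_k,\,i\mathrm v_k,\
\mathrm w_{2k+1},\dots,\mathrm w_n),\qquad
\mathrm w_j=\begin{pmatrix}h_{1j}\\h_{1j}\\h_{3j}\\ih_{3j}\end{pmatrix},
\end{equation}
for some $k$ with $0\le 2k\le n$ and meromorphic $\mathrm v_j$, $h_{1j}$,
$h_{3j}$.

The conformal Gauss map of a strong Willmore map $S^2\to S^{n+2}$ has finite
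uniton type, so it has such a potential, meromorphic on $S^2$.
\end{theorem}

Let $n+4=2m$. In the terminology of \cite{Wa}, the matrix \eqref{eq-form} has $k$
pairs of columns of type (ii), followed by $m-2-k$ pairs of type (i). The values
$k=0,\dots,m-2$ thus give Wang's types $(1),\dots,(m-1)$. The equation
$B^tI_{1,3}B=0$ is his system of orthogonality relations between the columns.
The theorem is proved in Section 4.

\begin{remark}\label{rem}\
\begin{enumerate}
\item The initial value of $\Phi$ is a dressing parameter. At a regular point
$z_1$, the solution of $\dd\Psi=\Psi\eta$, $\Psi(z_1)=I$, satisfies
$H(z_1)\Psi=F(z_1)^{-1}FH$. So $\F$ is congruent to the dressing by $H(z_1)$ of
the map whose based potential at $z_1$ is $\eta$.
\item Each nilpotent algebra in \cite{Wa} is the sum of the positive eigenspaces
of $-i\operatorname{ad}\xi$, with $\xi$ in a Cartan subalgebra of
$\mathfrak k^\C$. Ordering the weight vectors of $\C^N$ by decreasing eigenvalue
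of $-i\xi$ gives an adapted basis, in the sense of Section 4, in which this
algebra is strictly upper triangular. So Proposition \ref{prop-form} alone
derives Wang's conclusion from the nilpotency statement that he quotes. It uses
only a constant conjugation, which preserves the initial value $I$.
\end{enumerate}
\end{remark}

\subsection{An example concerning the initial value}

This subsection is not used in the proof. If $B$ has the form \eqref{eq-form},
then all the $X_{B(z)}$ annihilate one nonzero vector. It is
$(1,i,0,\dots,0)^t\in W$ if $k\ge1$, and $(1,1,0,0)^t\in V$ if $k=0$. Having a
common kernel vector is invariant under conjugation. We construct a map as in
Theorem \ref{thm} none of whose \emph{based} potentials has this property.

\begin{example}\label{ex}
Let $n=4$. Choose bases $p_1,p_2,q_1,q_2$ of $V$ and $u,u^*,w_1,w_2$ of $W$ whose
only nonzero products are
$\langle p_j,q_j\rangle=\langle u,u^*\rangle=\langle w_j,w_j\rangle=1$. Write
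$(x\wedge y)t=\langle y,t\rangle x-\langle x,t\rangle y$, and set
\begin{gather*}
a=q_2-zq_1,\qquad v=p_1+zp_2,\qquad c=w_1+zw_2,\\
Z=a\wedge u+v\wedge c,\qquad Y=q_1\wedge u^*.
\end{gather*}
Then $Z(W)=\Span\{a,v\}$ is isotropic, and $Z$ is strictly upper triangular in
the basis $u,p_1,p_2,w_1,w_2,q_2,q_1,u^*$. So the solution of
$\Psi'=\lambda^{-1}z^2\Psi Z$, $\Psi(0)=I$, is a polynomial in $\lambda^{-1}$.
Since $Y^2=0$, the loop $b=I-\lambda Y$ lies in $\Lambda^+$. Put
$C=b\Psi b^{-1}$.

Near the identity loop the Iwasawa and Birkhoff decompositions exist and are real
analytic. Since $C$ is holomorphic and $C^{-1}\dd C$ has only a simple pole at
$\lambda=0$, the real Iwasawa factor $F\in C\Lambda^+$ is, near $z=0$, the
extended frame based at $0$ of a harmonic map $\F$ \cite{DPW,DW2}. Its $\beta$ is
$K^\C$-conjugate to $z^2Z$, so $\F$ is strongly conformally harmonic. The powers
of $\lambda$ in $F$ are bounded below, and $F$ is real, so $\F$ has finite uniton
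type.

Suppose that the based potential at $0$ annihilates a constant vector $y$. Then
$F_-y=y$. As $C\in F_-\Lambda^+$, the vector
$b^{-1}C^{-1}y=\Psi^{-1}(y+\lambda Yy)$ contains no negative powers of $\lambda$.
Write $\Psi^{-1}=I+\lambda^{-1}S_1+\lambda^{-2}S_2+\cdots$, so that
$S_1'=-z^2Z$ and $S_2'=-z^2ZS_1$. The coefficient of $\lambda^{-1}$ gives
$S_1y+S_2Yy=0$. Differentiating,
\[
Zy=-ZS_1Yy=\tfrac13z^3Z(0)^2Yy+O(z^4).
\]
But $Z$ has degree two in $z$. Hence $Zy\equiv0$ and $Z(0)^2Yy=0$. The first
equation makes $y$ orthogonal to $u,a,v,c$ for all $z$, so $y\in\C u$. Since
$Z(0)^2Yu=Z(0)^2q_1=-p_1$, the second gives $y=0$.

Thus finitely many values of the based potential at $0$, taken at points near
$0$, have no common kernel. The based potential at $z_1$ comes from the Birkhoff
decomposition of $F(z_1)^{-1}F(z)$, so it is continuous in $(z_1,z)$ near
$(0,0)$. It therefore has no common kernel for any $z_1$ in a small disk $\D$
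about $0$. By the identity theorem this remains true when $z$ is restricted to
$\D$. So $\F|_\D$ is the required map.
\end{example}

\section{Triangular potentials and their normal form}

Call a basis $f_1,\dots,f_N$ of $\C^N$ \emph{adapted} if each $f_j$ lies in $V$
or in $W$, and
\[
\langle f_j,f_l\rangle=\delta_{j+l,\,N+1}.
\]
Such bases exist: use hyperbolic pairs in $V$ and in $W$, with a unit vector of
$W$ in the middle if $n$ is odd. In an adapted basis $D$ is diagonal, and the
adjoint $g^*$ of a matrix $g$ for $\langle\,,\rangle$ is its reflection in the
antidiagonal.

\subsection{Column reduction of the meromorphic frame}

\begin{lemma}[Hermite normal form]\label{lem-H}
Let $\K$ be a field. Every $g\in GL_N(\K((\lambda)))$ has a unique factorization
$g=\gamma TP$ in which
\begin{enumerate}
\item $\gamma=\diag(\lambda^{\mu_1},\dots,\lambda^{\mu_N})$ with
$\mu_j\in\mathbb Z$;
\item $T-I$ is strictly upper triangular, with entries in
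$\lambda^{-1}\K[\lambda^{-1}]$;
\item $P\in GL_N(\K[[\lambda]])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use column operations over $\K[[\lambda]]$. Move an entry of least order in the
last row to the last column, scale it to a power of $\lambda$, and clear the rest
of that row. Repeat with the upper left block. This gives $\gamma T$ with $T$
upper unitriangular. In column $j$ of $T$, remove the non-negative powers above
the diagonal by subtracting multiples of columns $j-1,\dots,1$, in this order.

If $\gamma T=\tilde\gamma\tilde TP$, then $P$ is upper triangular with diagonal
$\tilde\gamma^{-1}\gamma$. Its diagonal entries are units, so
$\gamma=\tilde\gamma$. Then $P-I=\tilde T^{-1}T-I$ contains only negative powers
of $\lambda$, so $P=I$.
\end{proof}

\begin{proposition}\label{prop-tri}
A harmonic map $\F:M\to G/K$ of finite uniton type has a normalized potential
that is strictly upper triangular in a constant adapted basis.
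\end{proposition}

\begin{proof}
Let $\K$ be the field of meromorphic functions on $M$. The powers of $\lambda$ in
$F_-=FF_+^{-1}$ are bounded below, so $F_-$ has entries in $\K[\lambda^{-1}]$.
In an adapted basis $e_1,\dots,e_N$, write $F_-=\gamma TP$ as in
Lemma \ref{lem-H}. Then $P=T^{-1}\gamma^{-1}F_-$ is a polynomial in $\lambda$.

The automorphism $g\mapsto(g^*)^{-1}$ fixes $F_-$ and preserves each of the
conditions (1)--(3). By uniqueness, $P$ is orthogonal. Next put
$\tilde D=D\gamma(-1)$, a diagonal matrix of signs. Since $F_-$ is twisted,
\[
F_-(\lambda)=DF_-(-\lambda)D
=\gamma(\lambda)\cdot\tilde DT(-\lambda)\tilde D\cdot\tilde DP(-\lambda)D.
\]
By uniqueness again, $P(\lambda)=\tilde DP(-\lambda)D$.

Choose a point $z_1$ that is not a pole of $P$, and put $Q=P(z_1,0)$. This
constant matrix is orthogonal, and $QD=\tilde DQ$. Hence the vectors
$f_j=Q^{-1}e_j$ are eigenvectors of $D$ and form an adapted basis. Moreover
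$R=Q^{-1}P$ is orthogonal and satisfies $R(-\lambda)=DR(\lambda)D$ and
$R(z_1,0)=I$. By connectedness $R$ takes values in $\Lambda^+$. So
\[
\Phi=F_-R^{-1}=\gamma TQ
\]
is a meromorphic frame of $\F$. As $\gamma$ does not depend on $z$,
\[
\Phi^{-1}\dd\Phi=Q^{-1}(T^{-1}\dd T)\,Q
=R\,(F_-^{-1}\dd F_-)\,R^{-1}-\dd R\,R^{-1}.
\]
The middle expression contains only negative powers of $\lambda$, and the last
contains none below $\lambda^{-1}$. So $\Phi^{-1}\dd\Phi=\lambda^{-1}X(z)\,\dd z$,
and $X\in\mathfrak p^\C$ because $\Phi$ is twisted. By the middle expression, $X$
is strictly upper triangular in the basis $f_1,\dots,f_N$.
\end{proof}

\subsection{The first basis vector in $V$}

\begin{proposition}\label{prop-form}
Let $X=X_{B(z)}$ be meromorphic and strictly upper triangular in a constant
adapted basis $f_1,\dots,f_N$, and let $B^tI_{1,3}B=0$. Then conjugation by a
constant matrix in $O(3)\times O(n)\subset O^+(1,3)\times O(n)$ brings $B$ to the
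form \eqref{eq-form}.
\end{proposition}

\begin{proof}
Let $\ell,p,q,\ell'$ be the four basis vectors that lie in $V$, in their order.
Since $f_j$ and $f_{N+1-j}$ lie in the same summand, the only nonzero products
among these four are $\langle\ell,\ell'\rangle=\langle p,q\rangle=1$. Write
$\ell=f_{k+1}$. Then $\ell'=f_{N-k}$, so $2k\le n$ and
$U=\Span\{f_1,\dots,f_k\}$ is an isotropic subspace of $W$. Let $U^\perp$ be its
orthogonal space in $W$.

By triangularity, $X(U)\subset U$ and $X\ell\in U$. Hence
$B(U)\subset U\cap V=0$, and
\[
\langle Bw,\ell\rangle=-\langle w,X\ell\rangle=0\qquad\text{for }w\in U^\perp.
\]
So $B(z)w=r\ell+sp+tq$, and $2st=\langle Bw,Bw\rangle=0$. Away from the poles of
$B$, the coefficients $s$ and $t$ are holomorphic functions of $(z,w)$ on a
connected manifold. One of them therefore vanishes identically. Taking
$L=\Span\{\ell,q\}$ or $L=\Span\{\ell,p\}$ accordingly, we have a constant
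isotropic plane $L\subset V$ with
\begin{equation}\label{eq-UL}
B(U)=0,\qquad B(U^\perp)\subset L.
\end{equation}

It remains to write \eqref{eq-UL} in real orthonormal bases. The plane $L$
contains a nonzero vector with $x_0=0$. It is null, so its real and imaginary
parts are orthogonal and of equal length. After scaling and a rotation of $\R^3$
it is $(0,0,1,i)^t$. Null vectors orthogonal to it satisfy $x_3=ix_2$ and
$x_1=\pm x_0$. Reflecting $x_1$ if necessary, we obtain
\[
L=\Span\{(1,1,0,0)^t,\ (0,0,1,i)^t\}.
\]
Next take a Hermitian orthonormal basis $(a_j+ib_j)/\sqrt2$ of $U$, with
$a_j,b_j\in\R^n$. Since $U$ is isotropic, $a_1,b_1,\dots,a_k,b_k$ are
orthonormal. Complete them to an orthonormal basis of $\R^n$. By \eqref{eq-UL} we
have $Bb_j=iBa_j$, and $B$ maps the added vectors into $L$. This is
\eqref{eq-form}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Proposition \ref{prop-tri} gives a triangular normalized potential. It satisfies
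$B^tI_{1,3}B=0$ by \eqref{eq-iso}, so Proposition \ref{prop-form} brings it to
the form \eqref{eq-form}.

The last assertion holds because every harmonic map $\F:S^2\to G/K$ has finite
uniton type. This is known \cite{Uh,DW3}; we recall Uhlenbeck's argument, which
does not need $G$ to be compact. The Fourier coefficients of
$F=\sum_j\lambda^jF_j$ change by $F_j\mapsto F_jk$ with the local frame. So they
are sections of a vector bundle of finite rank over $S^2$, with the connection
$\nabla S=\dd S-S(A\,\dd z+\bar A\,\dd\bar z)$. By \eqref{eq-frame},
$\nabla_zF_j=F_{j+1}\beta$ and $\nabla_{\bar z}F_{j+1}=F_j\bar\beta$. The harmonic
map equation is $\beta_{\bar z}+[\bar A,\beta]=0$. Hence every $F_j$ solves the
same linear elliptic equation
\[
\nabla_{\bar z}\nabla_zS=S\bar\beta\beta .
\]
Its solution space is finite-dimensional because $S^2$ is compact. The solutions
are real analytic, as $\F$ is. So there is an $r$ such that a solution with zero
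$r$-jet at $z_0$ vanishes. By \eqref{eq-frame}, the $r$-jet of $F$ at $z_0$
involves only the powers $\lambda^j$ with $|j|\le r$. Thus $F_j=0$ for $|j|>r$.
\qed

\end{document}
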